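\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{relsize}
\usepackage[bbgreekl]{mathbbol}
\usepackage{amsfonts}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\newcommand{\Prism}{{\mathlarger{\mathbbl{\Delta}}}}
\usepackage{mathtools,amsmath,amsthm,amssymb}
\usepackage[linktocpage=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\rH}{\mathrm{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\s}{\mathfrak{S}}
\newcommand{\m}{\mathfrak{M}}
\newcommand{\n}{\mathfrak{N}}
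\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\Ann}{Ann}

\title{On $u^\infty$-torsion in prismatic cohomology via d\'ecalage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Li and Liu on the $u^\infty$-torsion in
Breuil--Kisin prismatic cohomology, including its boundary case and its mod $p^n$ form.
Their analysis of the cohomology of the Nygaard filtration is replaced by one elementary
property of the d\'ecalage subcomplex, valid for every torsion-free complex in nonnegative degrees.
The same property bounds the length of the $u^\infty$-torsion by that of the torsion in the
cohomology of the structure sheaf, in a range going past the boundary case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cO_K$ be a complete discrete valuation ring of mixed characteristic $(0,p)$, with perfect
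residue field $k$ and ramification index $e$, and let $\cX$ be a smooth proper formal scheme over it.
How far can the prismatic cohomology of $\cX$, a module over $\s = W(k)[\![u]\!]$,
be from having no $u$-torsion?
Li and Liu \cite{LL23} showed that this torsion computes the kernel of the specialization map in
$p$-adic \'etale cohomology and, in degree $2$, the failure of the Albanese variety to commute with reduction.
They control both through the following theorem.

\subsection*{The theorem of Li and Liu}
For $1 \leq n \leq \infty$ let $\Prism_n$ be the derived reduction modulo $p^n$ of the prismatic
complex of $\cX/\s$, no reduction being made when $n = \infty$. Put
\[
\m^i_n \coloneqq \rH^i(\cX, \Prism_n)[u^\infty].
\]

\begin{theorem}[{\cite[Theorem 1.4 and \S 3]{LL23}}]
\label{main theorem}
Let $i \geq 0$ and $1 \leq n \leq \infty$.
\begin{enumerate}
\item If $e(i-1) < p-1$, then $\m^i_n$ vanishes.
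\item If $i \geq 1$ and $e(i-1) < 2(p-1)$, then $p^{i-1} \in \Ann(\m^i_n) + (u)$.
\item If $e(i-1) = p-1$, then $\m^i_n$ is killed by $(p,u)$, its semi-linear Frobenius is bijective,
and there is a natural $\cO_K$-linear injection
\[
\m^i_n \otimes_k (\cO_K/p) \hookrightarrow \rH^i(\cX, \cO_\cX/p^n).
\]
\end{enumerate}
\end{theorem}

The original proof works with the Nygaard filtration on the quasi-syntomic site.
It imports two results on the cohomology of that filtration from \cite{LL25}:
the injectivity of a divided Frobenius \cite[Lemma 7.8]{LL25}, and the finite length of the kernel
of the map to Frobenius-twisted prismatic cohomology \cite[Proposition 7.12]{LL25}.
In part (3), bijectivity comes from a comparison of lengths.
The injection is obtained by identifying two filtrations induced on $\varphi^*\m^i_n$ and then
computing them step by step \cite[\S 3.3]{LL23}.
The purpose of this note is to prove the whole theorem without these steps.

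\subsection*{D\'ecalage input}
By a foundational theorem of Bhatt and Scholze, the linearized Frobenius of the prismatic complex is
represented by an inclusion $\eta_E C \subset C$, where $E$ is the Eisenstein polynomial.
Our argument rests on two observations.

First, for \emph{any} $E$-torsion free complex $C$ in nonnegative degrees, the definition of $\eta_E$ shows that
$E^h$ kills every term of $\tau^{\leq h}(C/\eta_E C)$.
So $E^{i-1}$ kills the kernel of Frobenius in degree $i$.
Together with a short lemma on ideals, this gives everything except the injection, and the injection
comes from the same computation with $EC$ in place of $C$ (Lemma \ref{decalage lemma} covers both).

Second, it is easier to bound the a priori larger module of classes killed by some element of
$\s \smallsetminus p\s$.
This module is closed under division by $E$ by definition, which removes the need for any finite length statement.

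\begin{remark}
\label{earlier work}
Here is how the argument relates to earlier work.
\begin{enumerate}
\item The idea of studying the annihilator $J$ through the containment
$E^{i-1}J \subset \varphi(J)\s$, by reducing it modulo $p$ and testing it on a linear polynomial,
is due to Li and Liu \cite[\S 3.1]{LL23}. Lemma \ref{ideal lemma} is a shortened form of their computation.
\item Min \cite[Lemma 5.1]{Min21} obtained the vanishing in part (1) for $n = \infty$ by a different
method, based on truncating $L\eta_\mu$ in $A_{\inf}$-cohomology and comparing with \'etale cohomology.
\item The later treatments known to us keep the original route through the Nygaard filtration.
These are the logarithmic version of Koshikawa--Yao \cite[Theorem 9.6]{KY23}, the axiomatization of
Abhinandan--Youcis \cite[Appendix A]{AY25}, and the work of Gabber--Li \cite[\S\S 2--3]{GL25},
who bound the annihilator for all $e$ and $i$.
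\item The complexes $\eta_E C \cap E^r C$ are the familiar models of the Nygaard filtration,
cf.~\cite[Proposition 5.8]{BMS19}. Thus Lemma \ref{decalage lemma} is an elementary relative of
\cite[Lemma 7.8]{LL25}, and of \cite[Lemma 6.9]{BMS18}.
The theorem of Bhatt--Scholze that we quote is itself proved using the Nygaard filtration.
It is not an additional input, since \cite[Lemma 7.8]{LL25} rests on it as well; see \cite[\S 3]{GL25}.
\end{enumerate}
\end{remark}

\subsection*{Past the boundary degree}
Our proof of the injection uses the equality $e(i-1) = p-1$ only in its last step.
Stopping just before it gives a complement to the theorem.

\begin{proposition}[see Section \ref{length section}]
\label{length inequality}
For all $i \geq 2$ and $1 \leq n \leq \infty$, we have
\[
\big(p - 1 - e(i-2)\big) \cdot \ell(\m^i_n) \leq \ell\big(\rH^i(\cX, \cO_\cX/p^n)_{\mathrm{tors}}\big).
\]
\end{proposition}

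In degree $2$ this bounds $\ell(\m^2_n)$ with no restriction on $e$, and equality occurs for
arbitrarily large $e$ (Example \ref{sharp example}).
Theorem \ref{main theorem} is proved in Sections \ref{decalage section} and \ref{torsion section},
which do not depend on Section \ref{length section}.

\subsection*{Notation and Conventions}
Write $W = W(k)$. Fix a uniformizer of $\cO_K$ and let $E \in W[u]$ be its minimal polynomial, so that
$\s/E = \cO_K$ and
\[
E = u^e + p g, \qquad \deg g < e, \qquad g(0) \in W^\times.
\]
The endomorphism $\varphi$ of $\s$ extends the Frobenius of $W$ and has $\varphi(u) = u^p$.
It is finite free, so $\varphi^* = \s \otimes_{\varphi, \s} (-)$ commutes with cohomology.
Sheaves live on the \'etale site of $\cX$. We write $Z^j$ and $\cH^j$ for sheaves of cocycles and
cohomology sheaves, and abbreviate the hypercohomology $\rH^j(\cX, -)$ to $\rH^j(-)$.
Lastly, $\ell$ is the length of an $\s$-module, and $(-)_{\mathrm{tors}}$ is the torsion submodule of an $\cO_K$-module.

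\section{D\'ecalage and the prismatic Frobenius}
\label{decalage section}

In this section we prove the lemma on complexes, and then put the prismatic Frobenius in a form to which it applies.

\subsection{The d\'ecalage subcomplex}
Let $C$ be a complex of $E$-torsion free sheaves of $\s$-modules, concentrated in degrees $\geq 0$.
Its d\'ecalage is the subcomplex $\eta C = \eta_E C$ with terms
\[
(\eta C)^j = \{x \in E^j C^j \mid dx \in E^{j+1} C^{j+1}\}.
\]
The inclusion $\eta C \subset C$ represents the canonical map $L\eta_E C \to C$ of \cite[\S 6]{BMS18}.

\begin{lemma}
\label{decalage lemma}
If $0 \leq r \leq h$ and $i \leq h+1$, then $E^{h-r}$ kills the kernel of
\[
\rH^i(\eta C \cap E^r C) \longrightarrow \rH^i(E^r C).
\]
\end{lemma}

\begin{proof}
Let $Q = E^r C/(\eta C \cap E^r C)$. The kernel is a quotient of
$\rH^{i-1}(Q) = \rH^{i-1}(\tau^{\leq h} Q)$, so it suffices to see that $E^{h-r}$ kills each term of $\tau^{\leq h} Q$.
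Represent a local section of degree $j \leq h$ by $E^r x$ with $x \in C^j$.
We need $E^h x \in \eta C$, that is, $E^h dx \in E^{j+1} C^{j+1}$.
This is clear if $j < h$. If $j = h$ the section is a cocycle of $Q$, so already
$E^r dx \in (\eta C)^{h+1} \subset E^{h+1} C^{h+1}$.
\end{proof}

\subsection{The prismatic complex}
Let $\Prism = \Prism_{\cX/\s}$ be the prismatic complex of $\cX$ relative to the prism $(\s, (E))$.
It is a derived $(p,u)$-complete complex of sheaves of $\s$-modules with a semi-linear Frobenius $\varphi$.
The proof of Theorem \ref{main theorem} uses only the following facts about it.

\begin{theorem}[Bhatt--Scholze]
\label{BS input}
\leavevmode
\begin{enumerate}
\item \emph{\cite[Theorem 1.8]{BS22}} The complex of $\s$-modules $\mathrm{R}\Gamma(\cX, \Prism)$ is perfect.
\item \emph{\cite[Theorem 1.8(2)]{BS22}} After trivializing $(E)/(E^2)$ by $E$, there are canonical isomorphisms
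$\cH^j(\Prism \otimes^{\LL}_\s \cO_K) \cong \Omega^j_{\cX/\cO_K}$.
In particular these sheaves are $p$-torsion free, and zero for $j < 0$.
\item \emph{\cite[Theorem 15.3]{BS22}} The linearized Frobenius is the composite of a canonical isomorphism
$\varphi^*\Prism \cong L\eta_E \Prism$ with the canonical map $L\eta_E \Prism \to \Prism$.
\end{enumerate}
\end{theorem}

The next lemma is standard and serves to treat all $n$ at once.
Its second half is a special case of \cite[Lemma 5.16]{Bha18}. We include the proof for completeness.

\begin{lemma}
\label{model lemma}
The object $\Prism$ is represented by a complex $C$ of flat sheaves of $\s$-modules in degrees $\geq 0$.
For such a $C$ and finite $n$, the natural map $(\eta C)/p^n \to \eta(C/p^n)$ is an isomorphism of complexes.
\end{lemma}

\begin{proof}
By Theorem \ref{BS input}(2), $\Prism \otimes^{\LL}_\s T$ lies in $D^{\geq 0}$ for $T = k$, hence for
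$T$ of finite length. The same follows for finitely generated $T$, because completeness gives
$\Prism \otimes^{\LL}_\s T = \mathrm{R}\varprojlim_m \Prism \otimes^{\LL}_\s T/(p,u)^m T$.
If $P$ is a K-flat resolution of $\Prism$ with flat terms, we get
$\mathrm{Tor}_1^\s(P^0/dP^{-1}, T) = \cH^{-1}(P \otimes_\s T) = 0$. So we may take $C = \tau^{\geq 0} P$.

The terms and the cohomology sheaves of $C/E$ are $p$-torsion free, hence so are the cokernels of its differentials.
Therefore $Z^j(C/E)/p^n = Z^j(C/(E,p^n))$. Now the sequence of $p$-torsion free sheaves
\[
0 \to C^j \xrightarrow{E^{j+1}} (\eta C)^j \xrightarrow{E^{-j}} Z^j(C/E) \to 0
\]
is exact, and its reduction modulo $p^n$ maps to the corresponding sequence for $C/p^n$.
The outer maps are isomorphisms, hence so is the middle one.
\end{proof}

Fix such a $C$, and put $C_n = C/p^n$ and $C_\infty = C$. These complexes are $E$-torsion free, and the inclusion
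$\eta C_n \subset C_n$ represents the linearized Frobenius $\varphi^*\Prism_n \to \Prism_n$.
In positive degrees $\eta C_n$ lies in $EC_n$, and in degree $0$ its image in $C_n/E$ is
$Z^0(C_n/E) = \cO_\cX/p^n$. This gives a short exact sequence of complexes
\begin{equation}
\label{theta sequence}
0 \to \eta C_n \cap E C_n \to \eta C_n \xrightarrow{\theta} \cO_\cX/p^n \to 0.
\end{equation}
The map $\theta$ is the usual projection $\varphi^*\Prism_n \to \cO_\cX/p^n$: it is the degree $0$ component of the map
to the de Rham complex that defines the de Rham comparison (\cite[Proposition 6.12]{BMS18}, \cite[Corollary 15.4]{BS22}).
In particular it is independent of $C$ and functorial in $\cX$.

\section{Structure of the torsion}
\label{torsion section}

\subsection{The kernel of Frobenius}

\begin{notation}
Fix $i$ and $n$. Put $h = \max(i-1, 0)$, $H = \rH^i(\Prism_n)$ and $\m = \m^i_n$.
Let $F \colon \varphi^*H \to H$ be the linearized Frobenius, and let
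$\theta \colon \varphi^*H \to \rH^i(\cO_\cX/p^n)$ be induced by \eqref{theta sequence}. Define
\[
\n \coloneqq \{x \in H \mid fx = 0 \text{ for some } f \in \s \smallsetminus p\s\},
\qquad
\n_1 \coloneqq \varphi^*\n \cap \ker\theta.
\]
\end{notation}

The set $\s \smallsetminus p\s$ is multiplicative, contains $u$ and $E$, and is stable under $\varphi$. Consequently
\begin{equation}
\label{properties of N}
\m \subset \n, \qquad H/\n \text{ has no $E$-torsion}, \qquad F(\varphi^*\n) \subset \n.
\end{equation}

\begin{proposition}
\label{kernel of Frobenius}
\leavevmode
\begin{enumerate}
\item The kernel of $F$ is killed by $E^h$.
\item If $h \geq 1$, then $E^{h-1}\n_1$ is a subquotient of $\n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): this is Lemma \ref{decalage lemma} for $C_n$ with $r = 0$.

(2): inclusion and division by $E$ induce maps
\[
\varphi^*H \xleftarrow{\ \iota\ } \rH^i(\eta C_n \cap EC_n) \xrightarrow{\ F_1\ } H
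\]
with $F\iota = EF_1$. The image of $\iota$ is $\ker\theta$ by \eqref{theta sequence}, and
$E^{h-1}$ kills $\ker F_1$ by Lemma \ref{decalage lemma} with $r = 1$.
So, if $D = \iota^{-1}(\varphi^*\n)$, the map $E^{h-1}\iota \colon D \to E^{h-1}\n_1$ is surjective and factors through $F_1(D)$.
Finally $EF_1(D) \subset F(\varphi^*\n)$, so $F_1(D) \subset \n$ by \eqref{properties of N}.
\end{proof}

\subsection{The annihilator}

\begin{lemma}[{cf.~\cite[\S 3.1]{LL23}}]
\label{ideal lemma}
Let $J \subsetneq \s$ be an ideal such that $J \not\subset p\s$ and $E^h J \subset \varphi(J)\s$.
\begin{enumerate}
\item We have $eh \geq p-1$.
\item If $eh < 2(p-1)$, then $p^h \in J + (u)$.
\item If $eh = p-1$, then $J = (p,u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $J$ in $k[\![u]\!]$ is $(u^\alpha)$ with $1 \leq \alpha < \infty$, and the containment gives
$eh + \alpha \geq p\alpha$. This proves (1), and shows that $\alpha = 1$ in (2) and (3).
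In these cases Weierstrass preparation provides $u - a \in J$ with $a \in pW$.
As $\s/(u-a) = W$, we have $J = (u-a, c)$ for some $c \in pW$.
Every ideal of $W$ is stable under $\varphi$, so
\begin{equation}
\label{test element}
E^h \cdot (u-a) \in (u^p - \varphi(a), c).
\end{equation}

(2): modulo $(a,c)$, the relation \eqref{test element} says that $uE^h$ is a multiple of $u^p$.
Taking the coefficient of $u$ gives $E(0)^h \in (a,c) \subset J + (u)$, and $E(0)$ is $p$ times a unit.

(3): it is enough to rule out $p^2 \mid c$. If $p^2 \mid c$, then in the ring
$\s/(u^p - \varphi(a), p^2)$ the relation \eqref{test element} reads
\[
0 = (u^{p-1} + hp \, u^{p-1-e} g)(u-a) = \varphi(a) + hp \, u^{p-e} g - a u^{p-1}.
\]
The right side has degree $< p$, so all its coefficients are divisible by $p^2$.
Since $e < p$, the constant term gives $p^2 \mid a$. The coefficient of $u^{p-e}$ then gives $p \mid h g(0)$,
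which is impossible because $1 \leq h \leq p-1$.
\end{proof}

\begin{remark}
The argument for (2) in the arXiv version of \cite{LL23} uses that $p^h$ divides the coefficient of $u$ in $E^h$.
This is true when $e > 1$, but not when $e = 1$ and $p \nmid h$.
Reducing modulo $a$ first makes the estimate unnecessary.
\end{remark}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{main theorem}]
If $\n = 0$ there is nothing to prove, so assume that $J \coloneqq \Ann(\n)$ is a proper ideal.
The module $\n$ is finitely generated by Theorem \ref{BS input}(1), so $J \not\subset p\s$.
By \eqref{properties of N} we have $J \cdot \varphi^*\n \subset \ker F$. Hence
Proposition \ref{kernel of Frobenius}(1) and the flatness of $\varphi$ give
\[
E^h J \subset \Ann(\varphi^*\n) = \varphi(J)\s.
\]
Since $J \subset \Ann(\m)$, Lemma \ref{ideal lemma} proves (1) and (2).

Now let $eh = p-1$. The same lemma gives $J = (p,u)$, so $\m = \n$ is a finite dimensional $k$-vector space. Thus
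\[
\varphi^*\m = k[u]/(u^p) \otimes_{\varphi, k} \m
\]
is a free $k[u]/(u^p)$-module, on which $E$ acts as $u^e$.

Suppose that $x \in \m$ has $\varphi(x) = 0$. Then $1 \otimes x \in \ker F$, so $u^{p-1} \otimes x = 0$ by
Proposition \ref{kernel of Frobenius}(1), and $x = 0$.
Thus $\varphi$ is injective on $\m$, and therefore bijective, as $k$ is perfect.

By Proposition \ref{kernel of Frobenius}(2), the module $\n_1$ is killed by $uE^{h-1}$, which acts as $u^{p-e}$.
By freeness, $\n_1 \subset u^e \varphi^*\m = E\varphi^*\m$.
The opposite inclusion holds because $E$ kills $\cO_\cX$. So $\theta$ induces an injection
\[
(\cO_K/p) \otimes_{\varphi, k} \m = \varphi^*\m/E\varphi^*\m \hookrightarrow \rH^i(\cO_\cX/p^n).
\]
The bijection $\mathrm{id} \otimes \varphi$ identifies its source with $(\cO_K/p) \otimes_k \m$, which completes the proof of (3).
\end{proof}

\section{A length inequality and an example}
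\label{length section}

Here we use one more known fact: the torsion submodule of a Breuil--Kisin module, such as $\rH^i(\Prism)$,
is killed by a power of $p$ \cite[Proposition 4.3]{BMS18}.
So for every $n$ the module $\n$ is killed by a power of $p$ and by an element outside $p\s$.
It therefore has finite length and equals $\m$.

\begin{proof}[Proof of Proposition \ref{length inequality}]
A composition series of $\m$ gives a filtration of $\varphi^*\m$ with $\ell(\m)$ graded pieces, each isomorphic to $k[u]/(u^p)$. Hence
\[
\ell(\varphi^*\m) = p \cdot \ell(\m)
\qquad \text{and} \qquad
\ell\big((\varphi^*\m)[E^{h-1}]\big) \leq e(h-1) \cdot \ell(\m).
\]
By Proposition \ref{kernel of Frobenius}(2),
\[
\ell(\n_1) = \ell(E^{h-1}\n_1) + \ell(\n_1[E^{h-1}]) \leq \big(1 + e(h-1)\big) \cdot \ell(\m).
\]
So $\theta(\varphi^*\m) \cong \varphi^*\m/\n_1$ is a torsion submodule of $\rH^i(\cO_\cX/p^n)$ of length at least
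$(p - 1 - e(h-1)) \cdot \ell(\m)$. It remains to recall that $h - 1 = i - 2$.
\end{proof}

\begin{example}
\label{sharp example}
Let $k$ be algebraically closed, $m \geq 1$ and $\cO_K = W[\zeta_{p^m}]$, with uniformizer $\zeta_{p^m} - 1$.
Generalizing \cite[\S 2.1]{BMS18}, Li and Liu \cite[\S 6]{LL23} construct a smooth proper fourfold
$\cX = (\mathcal{E} \times \mathcal{Y})/(\mathbb{Z}/p^m)$ over $\cO_K$.
The group acts by translations on an elliptic curve $\mathcal{E}$ and freely on a smooth complete intersection threefold $\mathcal{Y}$.
They compute
\[
\m^2_\infty \cong \s/\big((u+1)^{p^{m-1}} - 1, p^m\big),
\]
which has length $mp^{m-1}$.
In degrees $0, 1, 2$ the cohomology of $\cO_{\mathcal{E} \times \mathcal{Y}}$ is $\cO_K, \cO_K, 0$, with trivial group action.
By the Hochschild--Serre spectral sequence, $\rH^2(\cX, \cO_\cX)$ is then a quotient of
$\rH^2(\mathbb{Z}/p^m, \cO_K) = \cO_K/p^m$, whose length is $(p-1)mp^{m-1}$.
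So for these fourfolds Proposition \ref{length inequality}, with $i = 2$ and $n = \infty$, is an equality.
\end{example}

\end{document}
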